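# Maximal entropy in noncommutative commutant lifting, by the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu proved that the central intertwining lifting is the unique maximal entropy solution of the commutant lifting problem for row contractions. We give a self-contained proof of about one page. The new step is that the Schur complement defining the entropy is strictly concave on the set of liftings, by the parallelogram law. As a result, no parametrization, factorization or realization of the competing liftings is needed. The commutant lifting theorem itself is not assumed.

## 1. The theorem

Fix $1\le n\le\infty$. Write $H^n$ for the direct sum of $n$ copies of a Hilbert space $H$, and $\hat X=\operatorname{diag}(X,X,\dots)$ for the direct sum of $n$ copies of an operator $X$. A tuple $(T_i)$ is identified with the row $T:H^n\to H$. For a word $\alpha=i_1\cdots i_k$, possibly empty, put $T_\alpha=T_{i_1}\cdots T_{i_k}$ and $\tilde\alpha=i_k\cdots i_1$.

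The data are:

- an isometry $T:H^n\to H$, with wandering space $L=H\ominus TH^n$;
- a contraction $T':(H')^n\to H'$ and an *isometric lifting* of it, that is, an isometry $V:K^n\to K$ with $H'\subset K$ and $PV=T'\hat P$, where $P$ is the projection onto $H'$;
- a number $t>0$ and an operator $A:H\to H'$ with $\|A\|\le t$ and $AT=T'\hat A$.

We call $V$ *minimal* if $K=\bigvee_\alpha V_\alpha H'$. We call $T$ a *shift* if $H=\bigoplus_\alpha T_\alpha L$, so that $T_i=S_i\otimes I_L$ on the Fock space $F^2(H_n)\otimes L$. A *lifting* of $A$ is an operator $B:H\to K$ such that
$$PB=A,\qquad BT=V\hat B,\qquad \|B\|\le t.$$

**Entropy.** For an operator $X$ with domain $H$ and $\|X\|\le t$, put
$$q_X(h)=t^2\|h\|^2-\|Xh\|^2,\qquad \delta_X(h)=\inf_{x\in H^n}q_X(h-Tx).$$
Let $D_X=(t^2I-X^*X)^{1/2}$, and let $\Pi_X$ be the projection onto $\overline{D_XTH^n}$. Then
$$\delta_X(h)=\|(I-\Pi_X)D_Xh\|^2. \tag{1}$$
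This quadratic form is constant on each coset $h+TH^n$. Hence $\delta_X(h)=\langle\Delta(X)P_Lh,P_Lh\rangle$ for a positive operator $\Delta(X)$ on $L$, the *Schur complement* of $D_X^2$. If $\dim L<\infty$, the *entropy* of $X$ is
$$\operatorname{Ent}(X)=\ln\det\Delta(X)\in[-\infty,\infty).$$

**The central lifting.** Write $D=D_A$ and $\Pi=\Pi_A$. Since $AT=PV\hat A$, Pythagoras' theorem gives
$$\|DTx\|^2=t^2\|x\|^2-\|ATx\|^2=\|(V\hat A-AT)x\|^2+\|\hat Dx\|^2 .$$
So there are unique bounded operators $F:H\to K$ and $E=\operatorname{col}(E_i):H\to H^n$, vanishing on $\ker\Pi$, with
$$FDT=V\hat A-AT,\qquad EDT=\hat D,\qquad \|Fu\|^2+\|Eu\|^2=\|\Pi u\|^2. \tag{2}$$
The *central lifting* is
$$B_c=A+\Lambda D,\qquad \Lambda=\sum_\alpha V_\alpha FE_{\tilde\alpha}. \tag{3}$$
This is the formula of [10, Theorem 2.4 and Proposition 2.6]. Numbers cited from [10] refer to its arXiv version.

**Theorem 1** (Popescu).

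(a) *The series (3) converges strongly, $B_c$ is a lifting, and every lifting $B$ satisfies*
$$\Delta(B)\le\Delta(A)=\Delta(B_c).$$

(b) *If $V$ is minimal, then $\Delta(B)=\Delta(B_c)$ only for $B=B_c$.*

(c) *If $\dim L<\infty$, then $\operatorname{Ent}(B)\le\operatorname{Ent}(B_c)$ for every lifting $B$. If also $V$ is minimal and $\operatorname{Ent}(B_c)>-\infty$, then equality holds only for $B=B_c$.*

Part (c), for a shift $T$, is the maximal entropy theorem [10, Theorem 2.17]. Parts (a) and (b) are the underlying maximum principle [10, Theorem 2.8]. The case $\|A\|=t$ is included.

## 2. Earlier proofs, and what is new

The commutant lifting theorem is due to Sz.-Nagy and Foiaş [11] for $n=1$, and to Popescu [8] in general. Maximum entropy principles for contractive interpolants go back to Arov–Krein and Dym–Gohberg; see [3]. For $n=1$, the central lifting and its maximum principle are treated by Foias, Frazho and Gohberg [4] and in [5, Chapter IV]. They are extended to relaxed lifting in [6]. The multivariable central lifting comes from [9].

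I know three routes to the uniqueness statement.

1. The proof in [10] parametrizes all liftings by choice sequences. It identifies the zero sequence with (3) by an induction on defect spaces, and then follows $\Delta$ through the successive one-step liftings.

2. The shortest earlier route I know follows the one-variable pattern and can be assembled from [10, Theorems 2.3, 2.5, 2.9]. It puts $V$ in its Fock space model and factors an arbitrary lifting as $A+\Gamma D$. It then uses the defect operator of $\Gamma$ to turn maximality into a vanishing condition. Finally, it derives and solves a recursion for the Fourier coefficients of $\Gamma$.

3. For operator Nevanlinna–Pick problems with $n=1$, Frazho, ter Horst and Kaashoek [7, Section 7] express the entropy of each solution through an observable co-isometric realization.

Each route first determines the structure of an arbitrary competitor. **The new proof omits that stage.** Lemma 2 shows that the midpoint of two distinct maximizers would be strictly better than both. Its proof uses only the parallelogram law and the definition of minimality. It involves no defect operator, no model of $V$, and no formula for $B_c$.

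What remains is the classical check that (3) is a lifting, which I reproduce in full. Keeping the projection $\Pi$ in that estimate proves maximality at the same time.

The midpoint idea has precedents. It appears in the de Leeuw–Rudin description of extreme points [2] and its Fock space analogue [10, Theorem 1.14]. Concavity of entropy integrals underlies the work of Byrnes, Georgiou and Lindquist [1]. Here there is no boundary integral, and I have not found Lemma 2 in the literature.

## 3. Proof of Theorem 1

**Lemma 2** (strict concavity). *Let $B_0,B_1$ be liftings. Then $M=\frac12(B_0+B_1)$ is a lifting, and*
$$\Delta(M)\ge\tfrac12\Delta(B_0)+\tfrac12\Delta(B_1).$$
*If $V$ is minimal, equality forces $B_0=B_1$.*

*Proof.* The conditions defining a lifting are convex. Put $G=\frac12(B_0-B_1)$, so that $PG=0$ and $GT=V\hat G$. By the parallelogram law,
$$q_M(h)=\tfrac12q_{B_0}(h)+\tfrac12q_{B_1}(h)+\|Gh\|^2. \tag{4}$$
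Taking the infimum over the coset $h+TH^n$ gives
$$\delta_M(h)\ge\tfrac12\delta_{B_0}(h)+\tfrac12\delta_{B_1}(h)+\operatorname{dist}(Gh,\,GTH^n)^2 .$$
This proves the inequality. If equality holds, the distance vanishes for every $h$. The subspace $\mathcal R=\overline{GH}$ then satisfies
$$\mathcal R=\overline{GTH^n}=V\mathcal R^n. \tag{5}$$
Thus $V_i^*\mathcal R\subset\mathcal R$, so $\mathcal R^\perp$ is invariant under every $V_i$. It contains $H'$ because $PG=0$. Minimality gives $\mathcal R^\perp=K$, so $G=0$. ∎

**Proof of (a).** Every lifting has $\|Bh\|\ge\|PBh\|=\|Ah\|$. Hence $q_B\le q_A$ and $\Delta(B)\le\Delta(A)$.

We now check (3). The space $Y=\ker P$ satisfies $VY^n\subset Y$. Each vector $(V\hat A-AT)x$ lies in $Y$, and for $y\in Y^n$,
$$\langle(V\hat A-AT)x,Vy\rangle=\langle\hat Ax,y\rangle-\langle ATx,Vy\rangle=0.$$
So $F$ maps into the wandering subspace $Y\ominus VY^n$. The terms of $\Lambda$ therefore have mutually orthogonal ranges in $Y$.

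Fix $u\in H$ and put $s_k=\sum_{|\alpha|=k}\|E_\alpha u\|^2$. By (2),
$$\sum_{|\alpha|=k}\|FE_\alpha u\|^2\le s_k-s_{k+1}.$$
Summing over $k$ shows that the series converges strongly and $\|\Lambda\|\le1$. From the series we read off
$$P\Lambda=0,\qquad \Lambda=\Lambda\Pi,\qquad \Lambda=F+V\hat\Lambda E.$$
Thus $PB_c=A$, and (2) gives
$$B_cT=AT+(V\hat A-AT)+V\hat\Lambda\hat D=V\hat B_c .$$
Finally, by (1),
$$t^2\|h\|^2-\|B_ch\|^2=\|Dh\|^2-\|\Lambda\Pi Dh\|^2\ge\|(I-\Pi)Dh\|^2=\delta_A(h). \tag{6}$$
In particular $\|B_c\|\le t$, so $B_c$ is a lifting. Since $\delta_A$ is constant on $h+TH^n$, taking the infimum in (6) gives $\Delta(B_c)\ge\Delta(A)$.

**Proof of (b).** Suppose $\Delta(B)=\Delta(B_c)$. By (a), the midpoint $M$ satisfies
$$\Delta(M)\le\Delta(A)=\tfrac12\Delta(B)+\tfrac12\Delta(B_c).$$
So equality holds in Lemma 2, and $B=B_c$.

**Proof of (c).** We have $0\le\Delta(B)\le\Delta(B_c)$. If $\Delta(B_c)$ is singular, both entropies are $-\infty$. Otherwise
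$$C=\Delta(B_c)^{-1/2}\Delta(B)\Delta(B_c)^{-1/2}$$
has its eigenvalues in $[0,1]$. Hence $\det C\le1$, with equality only for $C=I$. Now apply (b). ∎

This completes the proof of the main theorem.

## 4. The accompanying results

The paper [10] supplements Theorem 1 with closed formulas, a version for non-minimal $V$, and a second description of $B_c$. We prove these too. None of them was used above.

### 4.1. Closed formulas

The next proposition gives the formulas of [10, Theorems 2.18 and 3.3]. For $n=1$, see [5, Theorem IV.6.6].

**Proposition 3.** *Let $T$ be a shift and $\|A\|<t$. Put $\psi=D^{-2}|_L$ and $\psi_0=P_L\psi$.*

(a) *$\Delta(B_c)=\psi_0^{-1}$. In particular, if $\dim L<\infty$,*
$$\operatorname{Ent}(B_c)=-\ln\det\big[P_L(t^2I-A^*A)^{-1}|_L\big].$$

(b) *The vectors $T_\alpha\psi\ell$, $\ell\in L$, span a dense subspace of $H$, and $B_cT_\alpha\psi\ell=V_\alpha A\psi\ell$.*

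(c) *The rule $\Phi T_\alpha\psi\ell=T_\alpha\psi_0^{1/2}\ell$ defines a bounded operator on $H$ with $\Phi^*\Phi=t^2I-B_c^*B_c$. It is outer, that is, it commutes with each $T_i$ and has dense range.*

*Proof.* Since $D$ is invertible,
$$\operatorname{ran}\Pi=DTH^n,\qquad \ker\Pi=D^{-1}L=D\psi L. \tag{7}$$

(a) By (1) and (7),
$$\langle\Delta(A)\psi_0\ell,\psi_0\ell\rangle=\delta_A(\psi\ell)=\|D\psi\ell\|^2=\langle\psi_0\ell,\ell\rangle .$$
As $\psi_0\ge t^{-2}I$, it follows that $\Delta(B_c)=\Delta(A)=\psi_0^{-1}$.

(b) By (7), $\Lambda D\psi=0$. So $B_c\psi=A\psi$, and the formula follows by intertwining.

Let $H_0$ be the closed span of the vectors $T_\alpha\psi\ell$. By (7), each $h\in H$ can be written $h=\psi\ell+Tx$. Applying $ED$ shows that $x_i=D^{-1}E_iDh$. Decompose each $x_i$ in the same way and iterate. This gives
$$h-r_k\in H_0,\qquad r_k=\sum_{|\alpha|=k}T_\alpha D^{-1}E_{\tilde\alpha}Dh .$$
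We have $\|r_k\|\le\|D^{-1}\|\,\|Dh\|$, and $r_k\perp T_\beta L$ for $|\beta|<k$. So $r_k\to0$ weakly, and $h\in H_0$.

(c) Put $R=t^2I-B_c^*B_c$. Then $T^*RT=\hat R$. Since $B_c\psi=A\psi$ and $B_c^*A=A^*A$, we also have $R\psi\ell=D^2\psi\ell=\ell$. Consequently
$$\langle RT_\alpha\psi\ell,T_\beta\psi\ell'\rangle=\langle T_\alpha\psi_0^{1/2}\ell,\,T_\beta\psi_0^{1/2}\ell'\rangle .$$
To check this, cancel the common initial letters of $\alpha$ and $\beta$. If both remaining words are nonempty, both sides vanish because $T_i^*RT_j=0=T_i^*T_j$ for $i\ne j$. If exactly one is empty, both vanish because $L\perp TH^n$. If both are empty, both equal $\langle\psi_0\ell,\ell'\rangle$.

So $\Phi$ is well defined on a dense subspace, with $\|\Phi h\|^2=\langle Rh,h\rangle$. Its bounded extension commutes with the $T_i$, and its range contains every $T_\alpha L$. ∎

Define $M_\psi T_\alpha\ell=T_\alpha\psi\ell$ and $M_\theta T_\alpha\ell=V_\alpha A\psi\ell$ on polynomials. Then (b) and (c) become the formulas of [10],
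$$B_c=M_\theta M_\psi^{-1},\qquad \Phi=(I\otimes\psi_0^{1/2})M_\psi^{-1},$$
valid on the dense range of $M_\psi$. In particular, $M_\psi^{-1}$ extends boundedly.

**A correction.** The arXiv version of [10] also asserts that $M_\psi$ itself is bounded. This can fail. Take $n=t=1$, let $T$ be the shift on the Hardy space, and let $T'$ be multiplication by the variable on $L^2(0,1)$. Put $Af=\frac12f|_{(0,1)}$. Then $A^*A$ is one quarter of the Hilbert matrix $[1/(j+k+1)]$, so $\|A\|^2=\pi/4<1$. The $j$th Taylor coefficient of $\psi=\sum_{k\ge0}(A^*A)^k1$ is at least $1/(4j+4)$. Hence $\psi\notin H^\infty$.

### 4.2. Non-minimal isometric liftings

**Proposition 4.** *In Theorem 1(b) and (c), minimality of $V$ can be replaced by any one of the following conditions:*

(i) *$V$ is a shift;*

(ii) *$\sum_{|\alpha|=k}\|E_\alpha u\|^2\to0$ for every $u\in H$;*

(iii) *$T$ is a shift and $\|A\|<t$.*

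Cases (ii) and (iii) are [10, Theorem 2.20 and Proposition 2.21]. Case (i) is not stated there. It covers the Sarason problem [10, Theorem 3.1] even when $\|A\|=t$.

*Proof.* It suffices to prove (b). Suppose $\Delta(B)=\Delta(B_c)$, and take $B_0=B$ and $B_1=B_c$ in Lemma 2. Equality holds as before, and (5) was derived without minimality.

(i) Iterating (5) gives $\mathcal R\subset\bigoplus_{|\alpha|=k}V_\alpha K$ for every $k$. For a shift, these spaces have zero intersection.

For the other two cases, (4) and (1) give
$$\|Gh\|^2\le q_A(h)-\delta_A(h)=\|\Pi Dh\|^2. \tag{8}$$

(ii) By (8), $G=\Gamma D$ for a contraction $\Gamma=\Gamma\Pi$. By (2), the identity $GT=V\hat G$ reads $\Gamma DT=V\hat\Gamma EDT$. Both $\Gamma$ and $E$ vanish on $\ker\Pi$, so $\Gamma=V\hat\Gamma E$. Iterating,
$$\|\Gamma u\|^2=\sum_{|\alpha|=k}\|\Gamma E_\alpha u\|^2\longrightarrow0 .$$

(iii) By (7) and (8), $G\psi=0$. Hence $GT_\alpha\psi=0$ for all $\alpha$, and $G=0$ by Proposition 3(b). ∎

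### 4.3. The zero choice sequence

For minimal $V$, [10, Theorem 2.4] also describes $B_c$ as the lifting whose choice sequence is zero. By definition, that lifting $B$ is the strong limit of operators of the form
$$A_0=A,\qquad A_{k+1}h=A_kh\oplus Z_k\Pi_{A_k}D_{A_k}h,$$
where the $Z_k$ are certain contractions. The computation (6) gives $q_{A_{k+1}}\ge\delta_{A_k}$, and hence $\delta_{A_{k+1}}\ge\delta_{A_k}$. So $q_{A_k}\ge\delta_A$ for every $k$, and in the limit $q_B\ge\delta_A$. Thus $\Delta(B)=\Delta(A)$, and Theorem 1(b) gives $B=B_c$. The two descriptions agree.
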